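\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{bm,amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\mathrm d}
\def\xx{{\bm x}}\def\XX{{\bm X}}\def\yy{{\bm y}}\def\YY{{\bm Y}}
\def\vv{{\bm v}}\def\uu{{\bm u}}\def\cc{{\bm c}}\def\ee{{\bm e}}
\def\ff{{\bm f}}\def\nn{{\bm n}}\def\FF{{\bm F}}\def\KK{{\bm K}}
\def\HH{{\bm H}}\def\QQ{{\bm Q}}\def\WW{{\bm W}}\def\LL{{\bm L}}
\def\TT{{\bm T}}\def\bxi{{\bm\xi}}\def\bpsi{{\bm\psi}}\def\om{{\bm\omega}}
\def\Dis{\mathscr D}\def\En{\mathscr E}\def\In{\mathcal I}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Step}[2]{\medskip\noindent{\it Step #1: #2}.}
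\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Tidal locking of self-gravitating\\[.2em] viscoelastic bodies}

\bigskip\bigskip

{\small\bf Abstract}

\medskip

\begin{minipage}{35em}\small
We study finitely many inhomogeneous viscoelastic solids moving in vacuum under Newtonian gravity. Strains and initial data may be large, the stored energy need not be polyconvex, and the Kelvin-Voigt viscosity is multipolar. In an Eulerian formulation based on the reference mapping, we construct weak solutions for all times, also past contacts. We then prove Darwin's alternative for every weak solution. Unless the convex hulls of two bodies come arbitrarily close at late times, either the diameter of the system tends to infinity, or the whole system asymptotically rotates rigidly about the axis of its angular momentum. No compactness of trajectories and no nondegeneracy is assumed. For two bodies, we give conditions on the initial data that force locking or collision, and we estimate the final orbital radius.
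\end{minipage}
\end{center}

\section{Introduction}

A planet and its moon raise tides on each other. As long as the tidal bulges move through the material, internal friction dissipates energy, while the total angular momentum is conserved. Since the work of Darwin \cite{Dar79,Dar80}, this process has been expected to end in one of three ways: the bodies collide, they separate forever, or they become {\it tidally locked}. In the last case the orbits are circular and the system turns as a single rigid body, as Pluto and Charon do.

In astronomy, this alternative is derived by minimizing the energy of rigid spheres at fixed angular momentum, or from ordinary differential equations with a postulated tidal torque, cf.\ \cite{Cou73,Hut80,Hut81}. Our goal is to derive it from the equations of continuum mechanics. We treat any number of bodies, all of them deformable, inhomogeneous, and self-gravitating, with free boundaries and at finite strains. The main restriction is constitutive: the bodies are solids, and their viscosity contains higher-order terms, whose coefficients may be arbitrarily small.

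The closest earlier result is by Haus and Bambusi \cite{HauBam15}. They obtain the three outcomes for one viscoelastic satellite in the field of a point mass, under a nondegeneracy condition. Their proof rests on LaSalle's invariance principle, so it applies to solutions that are assumed to exist and to be suitably regular and precompact. The local asymptotic stability of the synchronous orbit of a viscoelastic sphere is studied in \cite{BamHau12}, and finite-dimensional models of viscoelastic tides in \cite{RagRui15,RagRui17}. Energy minimizers for several rigid bodies are the subject of \cite{Sch12,Moe17}. The energy transferred to tides during one approach of two inviscid liquid bodies is estimated in \cite{MiaSha19}. A related theorem for a single rigid body with a liquid-filled cavity is proved in \cite{DGMZ16}. As for existence, dynamic finite-strain viscoelasticity with free boundaries is solved up to contact in \cite{BKS24} and past contact in \cite{CGK24}, for stored energies depending on second gradients. To our knowledge, Darwin's alternative has not been proved unconditionally for any continuum model.

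Our starting point is the model of a single planet in a fixed domain by Mielke, Roub\'\i\v cek, and Stefanelli \cite{MRS}. We take over its central idea. The momentum balance is posed in the actual configuration, the material inhomogeneity is carried by the transported {\it reference mapping}, and a higher-order viscosity makes this transport regular. No convexity or regularization of the stored energy is then needed. The regularity bounds of \cite{MRS} may grow exponentially in time, however, so they give no compactness as $t\to\infty$.

Three observations let us use this idea for tides. First, a semi-Galerkin scheme with polynomial Eulerian velocities never lets matter overlap, and so produces global solutions with free boundaries. Second, the dissipation controls the distance of the velocity gradient from a skew matrix in the maximum norm, with a constant depending on the energy alone. At late times the elastic stress is therefore frozen in the frame of each body, although it may oscillate and concentrate. This replaces precompactness. Third, a frozen stress freezes the tidal field up to an affine term. This mechanism goes back to \cite{HauBam15} for a point mass. For extended bodies we exploit it by unique continuation of harmonic functions.

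Section~\ref{sec-kin} fixes the kinematics, and Section~\ref{sec-model} describes the model and its energetics. Section~\ref{sec-anal} contains the uniform estimates and the existence theorem. The main result, Theorem~\ref{thm-main}, is proved in Section~\ref{sec-long}. Section~\ref{sec-two} refines it for two bodies.

\section{Kinematics of several deformable bodies}\label{sec-kin}

The reference configuration is $\Omega=\Omega_1\cup\dots\cup\Omega_N\subset\R^3$, with one component for each body. A motion is a map $\yy:[0,\infty)\times\Omega\to\R^3$ such that $\yy(t,\cdot)$ is injective. We write $\FF=\nabla\yy$ and $J=\det\FF>0$. At time $t$, the bodies occupy the sets
\[
B_i(t)=\yy(t,\Omega_i),\qquad B(t)=B_1(t)\cup\dots\cup B_N(t).
\]
The reference mapping is $\bxi(t,\cdot)=\yy(t,\cdot)^{-1}:B(t)\to\Omega$. As in \cite{MRS}, a superscript $\bxi$ denotes composition with it. A dot denotes the material time derivative, which is $\partial_t$ on referential fields and $\partial_t+\vv\cdot\nabla$ on Eulerian ones. Here $\vv=\dot\yy^\bxi$ is the Eulerian velocity. Thus
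\begin{equation}\label{transport}
\dot\bxi=\bm0,\qquad \dot\FF=(\nabla\vv\circ\yy)\FF,\qquad \dot J=({\rm div}\,\vv\circ\yy)J .
\end{equation}
The strain rate $\ee(\vv)=\frac12(\nabla\vv+\nabla\vv^\top)$ determines all second derivatives of $\vv$ pointwise:
\begin{equation}\label{second}
\partial_j\partial_kv_i=\partial_je_{ik}+\partial_ke_{ij}-\partial_ie_{jk}.
\end{equation}
We denote by $\mathscr R$ the six-dimensional space of {\it rigid fields} $\xx\mapsto\bm a+\WW\xx$ with $\WW$ skew. The axial vector $\om$ of $\WW$ is defined by $\WW\xx=\om\times\xx$.

Given the referential mass density $\rho$, the actual density is $\varrho=\rho^\bxi\det\nabla\bxi$ in $B(t)$ and zero elsewhere. The part of $\varrho$ belonging to body $i$ is $\varrho_i$. Its mass is $m_i$ and its centre of mass is $\cc_i(t)$. We put $M=\sum_im_i$.

\section{Gravitating viscoelastic bodies in vacuum}\label{sec-model}

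Let $\varphi(\XX,\FF)$ be the stored energy and $\KK=\varphi'_\FF\FF^\top$ the Kirchhoff stress. The conservative and the dissipative Cauchy stresses are
\[
\TT=\Big(\frac{\KK(\cdot,\FF)}J\Big)^{\!\bxi},\qquad
\bm D=\sum_{k=0}^{\ell}(-{\rm div})^k\big(\nu_k^\bxi\nabla^k\ee(\vv)\big).
\]
The term with $k=0$ is a Newtonian viscosity. With the gravitational constant $G$, the system reads
\begin{subequations}\label{system}
\begin{align}
&\partial_t(\varrho\vv)+{\rm div}(\varrho\vv\otimes\vv)={\rm div}(\TT+\bm D)-\varrho\nabla V,\label{momentum}\\
&\dot\bxi=\bm0\quad\text{in }B(t),\\
&V=\sum_{i=1}^NV_i,\qquad V_i(t,\xx)=-G\int_{\R^3}\frac{\varrho_i(t,\xx')}{|\xx-\xx'|}\,\d\xx'.
\end{align}
\end{subequations}
We extend $\varrho\vv$, $\TT$, and $\nu_k^\bxi\nabla^k\ee(\vv)$ by zero and require \eqref{momentum} in the sense of distributions on all of $\R^3$. This encodes the natural, traction-free boundary conditions. The space between the bodies carries no stress, so distant bodies interact through gravity only. The initial conditions are $\yy(0)=\yy_0$ and $\dot\yy(0)=\yy_1$.

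The energy and the dissipation rate are
\[
\En=\int_\Omega\frac\rho2|\dot\yy|^2+\varphi(\XX,\FF)\,\d\XX+\frac12\int_{\R^3}\varrho V\,\d\xx,
\qquad
\Dis=\sum_{k=0}^\ell\int_{B(t)}\nu_k^\bxi|\nabla^k\ee(\vv)|^2\,\d\xx .
\]
Testing \eqref{momentum} by $\vv$ and using \eqref{transport} formally gives $\frac{\d}{\d t}\En+\Dis=0$. If $\varphi$ is frame indifferent, then $\KK$ is symmetric and
\begin{equation}\label{frame}
\KK(\XX,\QQ\FF)=\QQ\KK(\XX,\FF)\QQ^\top\quad\text{for }\QQ\in{\rm SO}(3).
\end{equation}
Testing by rigid fields then shows that the total momentum and the angular momentum
\[
\LL=\int_{\R^3}\varrho\,\xx\times\vv\,\d\xx
\]
are conserved. By Galilean invariance, we assume throughout that $\sum_im_i\cc_i(t)=\bm0$.

\begin{remark}[{\sl Multipolar viscosity}]\upshape
The stress $\bm D$ is of the linear multipolar type studied in \cite{NecSil91,NNS91}. It plays the role of the nonlinear hyperstress in \cite{MRS}. It vanishes on rigid motions of each body separately, so it exerts no drag on spins or orbits.
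\end{remark}

\begin{remark}[{\sl Contact}]\upshape
The closures of the bodies may touch, and a body may touch itself. Contact forces that obey the law of action and reaction cancel in \eqref{momentum}, as in the weak formulation for rigid bodies in \cite{Fei03}. We prescribe no particular contact law. We only require that matter does not overlap and that contacts create no energy.
\end{remark}

\section{Analysis of the free-boundary problem}\label{sec-anal}

We assume that, for some $\epsilon>0$,
\begin{subequations}\label{ass}
\begin{align}
&\Omega_1,\dots,\Omega_N\text{ are bounded Lipschitz domains with disjoint closures},\\
&\rho,\nu_0,\dots,\nu_\ell\in L^\infty(\Omega)\text{ are bounded below by }\epsilon,\\
&\varphi\text{ is measurable in }\XX\text{, frame indifferent and $C^2$ in }\FF\in{\rm GL}^+(3),\ \
\varphi(\cdot,\mathbb I)\in L^\infty(\Omega),\label{ass-reg}\\
&\varphi(\XX,\FF)\ge\epsilon\big(|\FF|^p+(\det\FF)^{-s}\big)\quad\text{with }p>3,\ s\ge3,\label{ass-coer}\\
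&\epsilon|\KK(\XX,\FF)|\le\varphi(\XX,\FF),\qquad
\epsilon\big|\KK'_\FF(\XX,\FF)[\HH\FF]\big|\le|\HH|\varphi(\XX,\FF)\quad\forall\HH\in\R^{3\times3},\label{ass-K}\\
&\frac1r:=\theta+\frac1p<\frac13,\quad\text{where }\theta:=\frac{s+1}{2s\ell},\label{ass-exp}\\
&\yy_0\in W^{2,r}(\Omega;\R^3)\text{ is injective with }\det\nabla\yy_0>0\text{ on }\overline\Omega,\qquad\yy_1\in L^2(\Omega;\R^3).\label{ass-IC}
\end{align}
\end{subequations}
We call the objects in (\ref{ass}a--f), together with $G$, the {\it material data}. The initial energy is denoted by $E_0$.

The stress control \eqref{ass-K} is of the type used in \cite{Bal02,FraMie06}. It holds for $a(\XX)|\FF|^p+b(\XX)(\det\FF)^{-s}$, and it survives positive smooth modifications on compact sets of $\FF$. Multiwell energies and sharp core-mantle interfaces are thus admitted. For given $p$ and $s$, condition \eqref{ass-exp} holds for all large $\ell$. The lowest order $\ell=2$ is allowed if $12/p+3/s<1$.

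Differentiating $\varphi$ and $\KK$ along the segment from $\FF$ to $\HH\FF$ and using \eqref{ass-K} with the Gronwall inequality, we get
\begin{equation}\label{mult}
|\varphi(\XX,\HH\FF)-\varphi(\XX,\FF)|+|\KK(\XX,\HH\FF)-\KK(\XX,\FF)|\le C|\HH-\mathbb I|\,\varphi(\XX,\FF)
\end{equation}
for $|\HH-\mathbb I|\le\frac12$. In particular, $\varphi$, $\KK$, and $\KK'_\FF$ are bounded on compact subsets of ${\rm GL}^+(3)$, uniformly in $\XX$.

\begin{definition}[Weak solutions of \eqref{system}]\label{def}
A motion $\yy$ with $\yy(0)=\yy_0$ is a \emph{weak solution} if it has the following three properties.

\smallskip\noindent{\rm(a)} For all $T>0$, we have $\yy\in H^1(0,T;W^{2,r}(\Omega;\R^3))$ and $\int_0^T\|\vv\|^2_{H^{\ell+1}(B(t))}\,\d t<\infty$. For all $t$, the map $\yy(t)$ is injective on $\Omega$ and $J(t)>0$ on $\overline\Omega$.

\smallskip\noindent{\rm(b)} For all $\bpsi\in C_{\rm c}^\infty([0,\infty)\times\R^3;\R^3)$,
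\begin{multline}\label{weak}
\int_0^\infty\!\!\!\int_{B(t)}\Big(\TT{:}\nabla\bpsi+\sum_{k=0}^\ell\nu_k^\bxi\nabla^k\ee(\vv)\cdot\nabla^k\ee(\bpsi)
+\varrho\nabla V\cdot\bpsi-\varrho\vv\cdot\dot\bpsi\Big)\d\xx\,\d t\\
=\int_\Omega\rho\,\yy_1\cdot\bpsi(0,\yy_0)\,\d\XX .
\end{multline}
{\rm(c)} There is a null set $\mathscr N\subset(0,\infty)$ such that, with $\En(0)=E_0$,
\begin{equation}\label{energy}
\En(t)+\int_{t'}^t\Dis\le\En(t')\quad\text{for all }0\le t'<t\text{ outside }\mathscr N.
\end{equation}
\end{definition}

Rigid test fields can be cut off away from the bodies. Hence weak solutions conserve momentum and angular momentum, for all $t\notin\mathscr N$ once $\mathscr N$ is enlarged. The next lemma is the basis of both the existence proof and the long-time analysis.

\begin{lemma}[Estimates uniform in time]\label{lem}
Let $\yy$ satisfy {\rm(a)} and {\rm(c)} on some time interval starting at $0$. There are constants $C$ and $R$, depending only on the material data and on an upper bound for $E_0$, such that $\int\Dis\,\d t\le C$ and, for a.a.\ $t$ and all $i$,
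\begin{subequations}\label{est}
\begin{align}
&\|\dot\yy\|_{L^2(\Omega)}+\|\varphi(\cdot,\FF)\|_{L^1(\Omega)}+\|\varrho\|_{L^4(\R^3)}+\|\nabla V\|_{L^\infty(\R^3)}\le C,\label{est-en}\\
&\diam B_i\le R,\qquad\int_{\R^3}\varrho_i\dist(\xx,\Pi)\,\d\xx\ge\frac1C\quad\text{for every plane }\Pi.\label{est-thick}
\end{align}
Moreover, there are rigid fields $\uu_i(t,\xx)=\dot\cc_i+\WW_i(t)(\xx-\cc_i)$ such that
\begin{equation}\label{est-rigid}
\|\vv-\uu_i\|_{L^\infty(B_i)}+\|\nabla\vv\circ\yy-\WW_i\|_{W^{1,r}(\Omega_i)}\le C\Dis^{1/2},\qquad|\WW_i|\le C(1+\Dis^{1/2}).
\end{equation}
\end{subequations}
The bounds that involve no velocities hold for all $t$, by continuity.
\end{lemma}

\begin{proof}
Injectivity and \eqref{ass-coer} give $\int\varrho^4\,\d\xx=\int\rho^4J^{-3}\,\d\XX\le C(1+\int\varphi\,\d\XX)$. By the Hardy-Littlewood-Sobolev inequality and interpolation with the mass,
\[
\Big|\int\varrho V\,\d\xx\Big|\le C\|\varrho\|_{L^{6/5}}^2\le C\Big(\int\varrho^4\,\d\xx\Big)^{1/9}.
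\]
So the gravitational energy can be absorbed in \eqref{energy}. This proves \eqref{est-en} and the bound on $\int\Dis\,\d t$. Since $\FF$ is bounded in $L^p$, Morrey's inequality bounds $\diam B_i$. A slab of width $h$ then contains at most the mass $C(hR^2)^{3/4}$ of body $i$, which gives \eqref{est-thick}. In particular, the moment of inertia of body $i$ about any line is at least $1/C$.

The shape of $B_i(t)$ may degenerate as $t\to\infty$, so we apply all embeddings on $\Omega_i$. As $\ell\theta=\frac12+\frac1{2s}\le\frac23$, H\"older's inequality gives, for $0\le k\le\ell$,
\begin{equation}\label{pull}
\|\nabla^k\ee(\vv)\circ\yy\|_{L^{1/(\ell\theta)}(\Omega)}\le\|\nabla^k\ee(\vv)\|_{L^2(B)}\|J^{-1/2}\|_{L^{2s}(\Omega)}\le C\Dis^{1/2}.
\end{equation}
We claim that
\begin{equation}\label{ladder}
\|\nabla^k\ee(\vv)\circ\yy\|_{L^{1/(k\theta)}(\Omega)}\le C\Dis^{1/2}\quad\text{for }k=\ell,\dots,1.
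\end{equation}
The case $k=\ell$ is \eqref{pull}. Suppose that \eqref{ladder} holds for some $k\ge2$. By the chain rule, the gradient of $\nabla^{k-1}\ee(\vv)\circ\yy$ is bounded by $C\Dis^{1/2}$ in $L^b$, where $1/b=k\theta+1/p<1$. By \eqref{ass-exp} we have $1/b-1/3<(k-1)\theta$. The Sobolev inequality and \eqref{pull} now give \eqref{ladder} for $k-1$.

By \eqref{second} and \eqref{ladder} with $k=1$, the gradient of $\nabla\vv\circ\yy$ is bounded by $C\Dis^{1/2}$ in $L^r$. Let $\WW_i$ be the skew part of the mean of $\nabla\vv\circ\yy$ over $\Omega_i$. The symmetric part of this mean is controlled by \eqref{pull}, so the Poincar\'e inequality yields the $W^{1,r}$-bound in \eqref{est-rigid}. Since $r>3$, this is also a bound in $L^\infty$.

The field $(\vv-\uu_i)\circ\yy$ has zero $\rho$-weighted mean on $\Omega_i$, and its gradient is $(\nabla\vv\circ\yy-\WW_i)\FF$. Morrey's inequality bounds it by $C\Dis^{1/2}$. Finally,
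\[
|\WW_i|^2\le C\int\varrho_i|\WW_i(\xx-\cc_i)|^2\,\d\xx\le C\int\varrho_i|\vv-\dot\cc_i|^2\,\d\xx+C\Dis\le C(1+\Dis).\qedhere
\]
\end{proof}

We shall often use the following consequence of elliptic regularity. If densities supported in a fixed ball converge weakly in $L^4$, then their potentials converge in $C^1_{\rm loc}(\R^3)$. In particular, their gravitational energies converge.

\begin{theorem}[Existence of global solutions]\label{thm-ex}
Under assumptions \eqref{ass}, system \eqref{system} has a weak solution.
\end{theorem}

\begin{proof}
As in \cite{MRS}, we discretize the Eulerian velocity and keep the transport exact.

\Step1{semi-Galerkin approximation}
Let $\mathscr V_n$ be the space of polynomial vector fields on $\R^3$ of degree at most $n$. Let $\mathscr Y$ be the set of deformations with the properties of $\yy_0$ in \eqref{ass-IC}. Its elements are bi-Lipschitz, and it is open in $W^{2,r}$. We seek $(\yy_n(t),\vv_n(t))\in\mathscr Y\times\mathscr V_n$ such that $\dot\yy_n=\vv_n\circ\yy_n$ and
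\begin{equation}\label{Gal}
\int_{B_n(t)}\varrho_n(\dot\vv_n+\nabla V_n)\cdot\bpsi+\TT_n{:}\nabla\bpsi+\sum_{k=0}^\ell\nu_k^{\bxi_n}\nabla^k\ee(\vv_n)\cdot\nabla^k\ee(\bpsi)\,\d\xx=0\quad\forall\bpsi\in\mathscr V_n.
\end{equation}
In this proof, the index $n$ marks quantities built from $\yy_n$. We take $\yy_n(0)=\yy_0$ and let $\vv_n(0)\circ\yy_0$ be the orthogonal projection of $\yy_1$ onto $\mathscr V_n\circ\yy_0$ in $L^2(\rho\,\d\XX)$. These projections converge to $\yy_1$.

Pulled back to $\Omega$, this is an ordinary differential equation in $\mathscr Y\times\mathscr V_n$. Its mass matrix is positive definite, because a nonzero polynomial cannot vanish on an open set. All its terms are locally Lipschitz. For the gravitational term, this is seen from
\[
\int\varrho\nabla V\cdot\bpsi\,\d\xx=\frac G2\int_\Omega\!\int_\Omega\rho\rho'\,\frac{(\yy-\yy')\cdot(\bpsi(\yy)-\bpsi(\yy'))}{|\yy-\yy'|^3}\,\d\XX\,\d\XX',
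\]
where primes denote evaluation at $\XX'$. So there is a maximal solution.

\Step2{a-priori estimates}
Testing \eqref{Gal} by $\vv_n$ gives \eqref{energy} as an equality, with initial energy at most $E_0$. Thus Lemma~\ref{lem} applies, and $\nabla\vv_n\circ\yy_n$ is bounded in $L^2(0,T;W^{1,r})$. Since $W^{1,r}$ is an algebra, \eqref{transport} and the Gronwall inequality give
\begin{equation}\label{finite}
\|\yy_n\|_{H^1(0,T;W^{2,r})}\le C_T,\qquad J_n\ge1/C_T,
\end{equation}
independently of $n$, on the part of $[0,T]$ where the solution exists.

By the inverse function theorem, $B_n(t)$ then contains a ball of fixed radius, located in a fixed bounded set, on which $\varrho_n$ is bounded below. The kinetic energy therefore bounds $\vv_n$ in $\mathscr V_n$, for each fixed $n$. All particles are moved by this one polynomial field, so
\[
|\yy_n(t,\XX)-\yy_n(t,\XX')|\ge {\rm e}^{-C_{n,T}t}|\yy_0(\XX)-\yy_0(\XX')| .
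\]
Hence $\yy_n$ cannot reach the boundary of $\mathscr Y$ in finite time, and the solution is global.

\Step3{convergence}
Along a subsequence, $\yy_n\to\yy$ weakly in $H^1(0,T;W^{2,r})$ and strongly in $C([0,T];C^1(\overline\Omega))$ for every $T$. Moreover $J>0$. By the inverse function theorem, the image of a small ball around $\XX\in\Omega$ under $\yy_n(t)$ contains a fixed neighbourhood of $\yy(t,\XX)$ for large $n$. This has two consequences. The map $\yy(t)$ inherits injectivity on $\Omega$. Also, each compact subset of $\mathcal B=\{(t,\xx):t>0,\ \xx\in B(t)\}$ lies in the corresponding set $\mathcal B_n$ for large $n$.

Let $\alpha$ be a multi-index with $|\alpha|\le\ell+1$. By \eqref{second}, \eqref{est}, and \eqref{finite}, the fields $\partial^\alpha\vv_n\circ\yy_n$ are bounded in $L^2((0,T)\times\Omega)$. For $\phi\in C_{\rm c}^\infty(\mathcal B)$ and large $n$,
\[
\iint(\partial^\alpha\vv_n\circ\yy_n)\,(\phi\circ\yy_n)J_n\,\d\XX\,\d t=(-1)^{|\alpha|}\iint\dot\yy_n\,(\partial^\alpha\phi\circ\yy_n)J_n\,\d\XX\,\d t .
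\]
Passing to the limit, we obtain property (a) and
\begin{equation}\label{conv-der}
\partial^\alpha\vv_n\circ\yy_n\to\partial^\alpha\vv\circ\yy\quad\text{weakly in }L^2((0,T)\times\Omega).
\end{equation}

For a fixed polynomial $\bpsi$, equation \eqref{Gal} bounds $t\mapsto\int\rho\,\dot\yy_n\cdot\bpsi(\yy_n)\,\d\XX$ in $H^1(0,T)$. These functions therefore converge uniformly. The fields $\bpsi\circ\yy(t)$ are dense in $L^2(\Omega;\R^3)$, because $\yy(t)$ is injective. Hence $\dot\yy_n(t)\to\dot\yy(t)$ weakly in $L^2(\Omega)$ for a.a.\ $t$. By dominated convergence, $\dot\yy_n\to\dot\yy$ in $L^2(0,T;H^{-1})$. Ehrling's lemma and \eqref{finite} then give
\begin{equation}\label{conv-strong}
\dot\yy_n\to\dot\yy\quad\text{strongly in }L^2((0,T)\times\Omega).
\end{equation}

\Step4{limit passage}
We multiply \eqref{Gal} by a test function of time, integrate by parts in $t$, and pull all integrals back to $\Omega$. By \eqref{conv-der}, \eqref{conv-strong}, and the uniform convergence of $\nabla\yy_n$, every term converges. This gives \eqref{weak} for test fields that are polynomial in $\xx$, and then for all test fields by density. Along a further subsequence, the energies converge for a.a.\ $t$. The dissipation is weakly lower semicontinuous under \eqref{conv-der}, so \eqref{energy} follows.
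\end{proof}

\section{The final states of tidal evolution}\label{sec-long}

If $\LL\ne\bm0$, let $\In(t)=\int\varrho\dist(\xx,\R\LL)^2\,\d\xx$ be the moment of inertia about the axis of $\LL$, and put $\om(t)=\LL/\In(t)$. If $\LL=\bm0$, put $\om(t)=\bm0$. Let $\WW(t)$ be the associated skew matrix. Limits as $t\to\infty$ of quantities involving velocities are taken outside $\mathscr N$.

\begin{definition}[Collision, dispersal, locking]\label{def-out}
A weak solution \emph{ends in collision} if
\[
\liminf_{t\to\infty}\,\dist\big(\conv B_i(t),\conv B_j(t)\big)=0\quad\text{for some }i\ne j.
\]
It \emph{disperses} if $\diam B(t)\to\infty$, and it is \emph{bounded} if $\sup_t\diam B(t)<\infty$. It \emph{locks} if it is bounded and, as $t\to\infty$,
\begin{subequations}\label{lock}
\begin{align}
&\int_{\R^3}\varrho\,|\vv-\om(t)\times\xx|^2\,\d\xx\to0,\label{lock-v}\\
&\sup_{0\le\tau\le T}\big\|\yy(t+\tau)-{\rm e}^{\tau\WW(t)}\yy(t)\big\|_{L^\infty(\Omega)}\to0\quad\text{for every }T>0.\label{lock-y}
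\end{align}
\end{subequations}
\end{definition}

Locking thus means that the orbits become circular, that all spin axes align with $\LL$, and that all spin and orbital frequencies become equal.

\begin{theorem}[Darwin's alternative]\label{thm-main}
Let $N\ge1$ and let \eqref{ass} hold. Then every weak solution of \eqref{system} ends in collision, disperses, or locks.
\end{theorem}

\begin{proof}
There are seven steps. The first six apply to any weak solution and will be used again in Section~\ref{sec-two}.

\Step1{limit motions}
Let $t_n\to\infty$ be such that $\diam B(t_n)$ is bounded. From now on, the index $n$ denotes the time shift, as in $\yy_n(\tau)=\yy(t_n+\tau)$ for $|\tau|\le1$. Since $\Dis$ is integrable,
\begin{equation}\label{nodiss}
\int_{-1}^1\Dis_n\,\d\tau\to0 .
\end{equation}
By Lemma~\ref{lem}, the fields $\uu_{i,n}$ are bounded in $L^2(-1,1;\mathscr R)$. Let $\Theta_{i,n}(\tau)$ be the flow of $\uu_{i,n}$ starting from the identity at $\tau=0$. It is a rigid motion, and we denote its rotational part by $\QQ_{i,n}$. Along a subsequence, $\uu_{i,n}\to\bar\uu_i$ weakly, and $\Theta_{i,n}$ converges uniformly in $\tau$ to the flow $\Theta_i$ of $\bar\uu_i$. By the $W^{1,p}$-bound, we may also assume that $\yy_n(0)\to\bar\yy$ uniformly.

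By \eqref{est-rigid}, the time derivative of $\Theta_{i,n}^{-1}\yy_n$ is bounded by $C\Dis_n^{1/2}$ on $\Omega_i$. Hence
\[
\yy_n(\tau)\to\YY(\tau):=\Theta_i(\tau)\bar\yy\quad\text{uniformly on }[-1,1]\times\overline\Omega_i .
\]
We call $\YY$ a {\it limit motion} and put $S_i=\bar\yy(\overline\Omega_i)$. Bars denote the densities, potentials, and centres associated with $\YY$. The densities $\varrho_{i,n}(\tau)$ converge weakly in $L^4$ to $\bar\varrho_i(\tau)$. In particular, $\bar\varrho_i(0)$ is an $L^4$-function with support $S_i$, and the bounds \eqref{est-thick} persist in the limit.

Next we consider the stress. On $\Omega_i$, write $\FF_n(\tau)=\QQ_{i,n}(\tau)\HH_n(\tau)\FF_n(0)$. By \eqref{transport},
\[
\dot\HH_n=\QQ_{i,n}^\top(\nabla\vv_n\circ\yy_n-\WW_{i,n})\QQ_{i,n}\HH_n,\qquad\HH_n(0)=\mathbb I .
\]
So $\HH_n\to\mathbb I$ uniformly, by \eqref{est-rigid} and \eqref{nodiss}. Now \eqref{frame}, \eqref{mult}, and \eqref{est-en} give
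\begin{equation}\label{frozen}
\varphi(\cdot,\FF_n(\tau))-\varphi(\cdot,\FF_n(0))\to0,\qquad
\QQ_{i,n}^\top\KK(\cdot,\FF_n(\tau))\QQ_{i,n}-\KK(\cdot,\FF_n(0))\to\bm0
\end{equation}
in $L^1(\Omega_i)$, uniformly in $\tau$. The sequence $\KK(\cdot,\FF_n(0))$ is bounded in $L^1$. We may assume that it converges weakly* to a matrix-valued measure $\bm\Sigma$ on $\overline\Omega$. We shall not identify $\bm\Sigma$. All that matters is that it does not depend on $\tau$.

Finally, let
\[
\ff_{jk}=G\iint\bar\varrho_j(\xx)\bar\varrho_k(\xx')\frac{\xx'-\xx}{|\xx'-\xx|^3}\,\d\xx\,\d\xx'=-\ff_{kj}
\]
be the force exerted by body $k$ on body $j$. Suppose that $A$ is a set of indices such that $\bigcup_{j\in A}S_j$ is disjoint from the other $S_k$. In \eqref{weak}, use test fields that are constant in space near the former set and vanish near the latter. In the limit we get, for $\tau$ near $0$,
\begin{equation}\label{Newton}
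\sum_{j\in A}m_j\ddot{\bar\cc}_j=\sum_{j\in A,\ k\notin A}\ff_{jk}.
\end{equation}

\Step2{momentum balance of an exposed body}
We call body $i$ {\it exposed} if some point $\xx_0\in S_i$ lies in the unbounded component of $\R^3\setminus\bigcup_{j\ne i}S_j$. In this case, fix any connected open set $U\ni\xx_0$ that has bounded complement and positive distance from $\bigcup_{j\ne i}S_j$. Fix also a ball $O\subset U$ centred at $\xx_0$.

Below, $I$ is an open interval around $0$, which we shrink finitely many times. We choose it so that, for $j\ne i$ and $\tau\in I$, the sets $\Theta_jS_j$ and $\Theta_i^{-1}\Theta_jS_j$ stay at a positive distance from $U$. For large $n$, only body $i$ then meets $O$.

We first show that the velocity of body $i$ converges strongly. Take $0\le\chi\in C_{\rm c}^\infty(O)$ with $\chi(\xx_0)>0$. For $\bm w\in\mathscr R$, estimate \eqref{est-rigid} gives
\[
\int\varrho_n\vv_n\cdot\chi\bm w\,\d\xx=\int\varrho_{i,n}\chi\,\uu_{i,n}\cdot\bm w\,\d\xx+\mathcal O(\Dis_n^{1/2}).
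\]
The left-hand side is bounded in $H^1(I)$, by \eqref{weak}, \eqref{ass-K}, and \eqref{est-en}. The bilinear forms $(\uu,\bm w)\mapsto\int\varrho_{i,n}\chi\,\uu\cdot\bm w\,\d\xx$ on $\mathscr R$ converge uniformly in $\tau$. Their limit is positive definite for small $\tau$, since a nonzero rigid field vanishes at most on a line. It follows that $\uu_{i,n}\to\bar\uu_i$ strongly in $L^2(I;\mathscr R)$ and that $\bar\uu_i$ is continuous. Writing $\Theta_i(\tau)\xx=\bm b(\tau)+\QQ(\tau)\xx$, we thus have $\bm b,\QQ\in C^1(I)$ and
\begin{equation}\label{strong}
\dot\yy_n\to\dot\YY\quad\text{strongly in }L^2(I\times\Omega_i).
\end{equation}

We now pass to the limit in \eqref{weak} for $\bpsi\in C_{\rm c}^\infty(I\times O;\R^3)$. The viscous terms disappear by \eqref{nodiss}. From \eqref{frozen} and \eqref{strong} we get
\begin{equation}\label{limit-eq}
\int_I\!\int_{\Omega_i}\rho\Big(\dot\YY\cdot\frac{\d}{\d\tau}\bpsi(\tau,\YY)-(\nabla\bar V\cdot\bpsi)(\tau,\YY)\Big)\d\XX\,\d\tau
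=\int_I\!\int_{\overline\Omega_i}\QQ^\top\nabla\bpsi(\tau,\YY)\QQ:\d\bm\Sigma\,\d\tau .
\end{equation}
By density, this holds for all $\bpsi\in C^1_{\rm c}(I\times O;\R^3)$.

\Step3{unique continuation of the tidal field}
Let $O'$ be the ball concentric with $O$ of half the radius. Shrink $I$ so that $\Theta_i(\tau)\overline{O'}\subset O$. In \eqref{limit-eq}, choose
\[
\bpsi(\tau,\xx)=\eta(\tau)\QQ(\tau)\bm\zeta\big(\Theta_i(\tau)^{-1}\xx\big),\qquad
\bm\zeta\in C_{\rm c}^\infty(O';\R^3),\quad\eta\in C_{\rm c}^\infty(I),\quad\int_I\eta\,\d\tau=0 .
\]
The right-hand side equals $\int_I\eta\,\d\tau\int\nabla\bm\zeta(\bar\yy):\d\bm\Sigma=0$. The body's own gravity drops out for the same reason, because $\bar V_i(\tau,\Theta_i(\tau)\xx)$ does not depend on $\tau$. What remains involves the potential of the other bodies in the frame of body $i$, namely
\[
\Phi(\tau,\xx)=\sum_{j\ne i}\bar V_j(\tau,\Theta_i(\tau)\xx),\qquad\Phi_\eta=\int_I\eta\,\Phi\,\d\tau .
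\]
Since $\bm\zeta$ is arbitrary, we obtain
\begin{equation}\label{affine}
\nabla\Phi_\eta(\xx)=\int_I(\dot\eta\QQ+\eta\dot\QQ)^\top\big(\dot{\bm b}+\dot\QQ\xx\big)\,\d\tau
\end{equation}
for a.a.\ $\xx\in O'$ with $\bar\varrho_i(0,\xx)>0$. These points form a set of positive Lebesgue measure.

The left-hand side of \eqref{affine} is harmonic in $U$, and the right-hand side is affine. A real analytic function on a connected open set that vanishes on a set of positive measure vanishes identically. So \eqref{affine} holds throughout $U$. Its left-hand side decays at infinity, and therefore {\it both sides vanish}.

We first use the vanishing of the right-hand side. With the skew matrix $\bm Z=\QQ^\top\dot\QQ$, its linear part gives $\int_I(\dot\eta\bm Z+\eta\bm Z^\top\bm Z)\,\d\tau=\bm0$. Taking symmetric parts, we see that $\bm Z^\top\bm Z$ is constant. This determines $\bm Z$ up to sign. Being continuous, $\bm Z$ equals a constant $\bar\WW_i$, and $\QQ(\tau)={\rm e}^{\tau\bar\WW_i}$.

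The vanishing of the left-hand side, for all $\eta$, shows that
\begin{equation}\label{tide}
\Phi(\tau,\xx)=\Phi(0,\xx)\quad\text{for }\tau\in I,\ \xx\in U.
\end{equation}
For $N\ge2$, compare the dipole terms of \eqref{tide} at infinity. They show that the joint centre of mass of the other bodies is carried along by $\Theta_i$. The same is true of $\bar\cc_i$, and hence of the total centre of mass $\bm0$. So $\bm b=\bm0$, which is clear also for $N=1$. We have proved that an exposed body satisfies
\begin{equation}\label{uniform}
\Theta_i(\tau)={\rm e}^{\tau\bar\WW_i}\quad\text{for }\tau\in I.
\end{equation}

\Step4{synchronization}
We call a limit motion {\it synchronous} if, on some interval $I$ around $0$, relations \eqref{strong} and \eqref{uniform} hold for all $i$ with one and the same matrix $\bar\WW$. We claim that a limit motion is synchronous whenever the sets $\conv S_j$ are pairwise disjoint. For $N=1$ this is already proved, so let $N\ge2$.

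Choose pairwise disjoint compact convex neighbourhoods $C_j$ of the sets $\conv S_j$. Every body $i$ is exposed, and Steps 2 and 3 apply with the connected set $U=\R^3\setminus\bigcup_{j\ne i}C_j$. For $j\ne i$ and small $\tau$, the function
\[
h_j(\xx)=\bar V_j(\tau,\Theta_i(\tau)\xx)-\bar V_j(0,\xx)
\]
is harmonic outside $C_j$ and decays at infinity. By \eqref{tide}, $\sum_{j\ne i}h_j=0$ in $U$. Thus $-\sum_{k\ne i,j}h_k$ continues $h_j$ harmonically into $C_j$. Liouville's theorem gives $h_j=0$ outside $C_j$. We compare dipole terms in this identity, and we also differentiate it at $\tau=0$ using \eqref{uniform}. For all $i$ and $j$, this yields
\begin{equation}\label{centres}
\bar\cc_j(\tau)={\rm e}^{\tau\bar\WW_i}\bar\cc_j(0),\qquad
\big((\bar\WW_i-\bar\WW_j)\xx\big)\cdot\nabla\bar V_j(0,\xx)=0\quad\text{for large }|\xx|.
\end{equation}

Suppose that $\dot{\bar\cc}_j(0)\ne\bm0$ for some $j$. Differentiating the first identity twice shows that every difference $\bar\WW_i-\bar\WW_k$ annihilates $\bar\cc_j(0)$ and $\dot{\bar\cc}_j(0)$. These two vectors are nonzero and orthogonal, whereas a nonzero skew matrix has a one-dimensional kernel. So all $\bar\WW_i$ coincide.

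It remains to exclude that all centres are at rest while the $\bar\WW_i$ are not all equal. In that case $\bar\WW_i\bar\cc_j=\bm0$ for all $i,j$. The centres are distinct, so all centres and all axial vectors lie on one line $\Lambda$ through the origin. For each $j$ there is an $i$ with $\bar\WW_i\ne\bar\WW_j$. By \eqref{centres}, each $\bar V_j(0,\cdot)$ is then invariant under rotations about $\Lambda$ outside a large ball.

Fix $j\ne k$ and $\tau=0$. Choose $\nn$ with $(\xx'-\xx)\cdot\nn>0$ for all $\xx\in S_j$ and $\xx'\in S_k$. Then $\ff_{jk}\cdot\nn>0$ and $(\bar\cc_k-\bar\cc_j)\cdot\nn>0$. For $\lambda\ge0$, let $\ff(\lambda)$ be the force on body $j$ when body $k$ is translated by $\lambda(\bar\cc_k-\bar\cc_j)$. The supports stay disjoint, so $\ff$ is real analytic. For large $\lambda$, rotating either body about $\Lambda$ does not change its potential at the other one, and so does not change $\ff(\lambda)$. Rotating both bodies rotates $\ff(\lambda)$. Hence $\ff(\lambda)\in\Lambda$ for large $\lambda$, and by analyticity for $\lambda=0$. Therefore $\ff_{jk}$ is a positive multiple of $\bar\cc_k-\bar\cc_j$. Now \eqref{Newton} gives the contradiction
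\[
0=\sum_jm_j\,\bar\cc_j\cdot\ddot{\bar\cc}_j=-\sum_{j<k}(\bar\cc_k-\bar\cc_j)\cdot\ff_{jk}<0 .
\]

\Step5{the size of synchronous limits}
Consider a synchronous limit motion with angular velocity $\bar\om$. Its angular momentum equals $\LL$ and rotates with the motion. Hence $\bar\om\times\LL=\bm0$ and $\LL\cdot\bar\om=\int\bar\varrho\,|\bar\om\times\xx|^2\,\d\xx$. So $\bar\om=\bm0$ if $\LL=\bm0$. Otherwise $\bar\om=\LL/\bar\In$, where $\bar\In=\lim\In(t_n)\ge1/C$. The force $\ff$ on the right-hand side of \eqref{Newton} therefore satisfies
\begin{equation}\label{force}
\ff\cdot\bar\om=0,\qquad|\ff|\le|\bar\om|^2(M\bar\In)^{1/2}=M^{1/2}|\LL|^2\,\bar\In^{-3/2},
\end{equation}
with $\ff=\bm0$ if $\LL=\bm0$. We claim that the diameter $d$ of $\bigcup_jS_j$ satisfies
\begin{equation}\label{size}
d\le C(1+|\LL|^2).
\end{equation}

We may assume $d\ge2NR$. Project the bodies onto a direction in which the diameter is attained. We get $N$ intervals of length at most $R$, which leave a gap of width at least $d/(2N)$. The groups on the two sides of the gap attract each other with a force $|\ff|\ge1/(Cd^2)$. By \eqref{force}, we have $\LL\ne\bm0$ and $\bar\In\le C(|\LL|d)^{4/3}$. So every body lies within the distance $R+C(|\LL|d)^{2/3}$ of the axis.

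The projections of the bodies onto the axis leave no gap, since a gap would produce a force with $\ff\cdot\bar\om\ne0$. The axial extent is thus at most $NR$. Altogether $d\le(N+2)R+C(|\LL|d)^{2/3}$, which implies \eqref{size}.

\Step6{a criterion for locking}
We show that a bounded solution locks if all its limit motions are synchronous. Let $\mathscr K(t)$ be the kinetic energy. The field $\om(t)\times\xx$ is the orthogonal projection of $\vv$ onto the span of $\LL\times\xx$ in $L^2(\varrho\,\d\xx)$. Hence
\begin{equation}\label{pyth}
\int\varrho\,|\vv-\om(t)\times\xx|^2\,\d\xx=2\mathscr K(t)-\LL\cdot\om(t).
\end{equation}
Take any $t_n\to\infty$ outside $\mathscr N$ and pass to a limit motion. By Step~5, $\om(t_n)\to\bar\om$. By \eqref{strong}, along a subsequence there is a $\tau<0$ in $I$ such that $t_n+\tau\notin\mathscr N$ for all $n$ and $2\mathscr K(t_n+\tau)\to\LL\cdot\bar\om$.

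By \eqref{frozen}, the difference of the stored energies at $t_n+\tau$ and $t_n$ tends to zero. The gravitational energies at these times have the same limit, because $\YY$ is a rigid rotation. So \eqref{energy} gives $\limsup2\mathscr K(t_n)\le\LL\cdot\bar\om$. Together with \eqref{pyth}, this proves \eqref{lock-v}.

A rotation about $\LL$ does not change $\In$, so \eqref{lock-v} implies $\dot\om(t)\to\bm0$. Consequently, the $\tau$-derivative of ${\rm e}^{-\tau\WW(t)}\yy(t+\tau)$ tends to zero in $L^\infty(0,T;L^2(\Omega))$. This gives \eqref{lock-y} in the $L^2$-norm. Interpolation with the uniform $W^{1,p}$-bound gives it in the $L^\infty$-norm.

\Step7{conclusion}
Assume that the solution neither ends in collision nor disperses. By Step~4, all its limit motions are synchronous. The continuous function $\diam B(t)$ has a finite lower limit. If it were unbounded, it would take each sufficiently large value along some sequence $t_n\to\infty$, contradicting \eqref{size}. So the solution is bounded, and it locks by Step~6.
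\end{proof}

\begin{remark}[{\sl A single body}]\upshape
For $N=1$, every weak solution locks. Thus free precession dies out, whatever the shape of the body and the size of the data. By \eqref{lock-v}, the inertia tensor applied to $\om(t)$ tends to $\LL$, so the limiting rotations are about principal axes.
\end{remark}

\begin{remark}[{\sl What is not claimed}]\upshape
We prove that $\om(t)$ has a fixed direction and that $\dot\om(t)\to\bm0$. We do not prove that $|\om(t)|$ converges, since ever slower creep is not excluded for a nonconvex $\varphi$. We obtain neither a rate nor uniqueness of weak solutions. Lemma~\ref{lem} needs both the higher-order viscosity and the coercivity \eqref{ass-coer}, so purely Newtonian viscosity and fluid bodies are not covered.
\end{remark}

\section{Binary systems}\label{sec-two}

For $N=2$ we can also treat bodies that stay in contact, and we can predict the outcome from the initial data. Let $E_i$ be the ground-state energy of body $i$ alone,
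\[
E_i=\inf\Big(\int_{\Omega_i}\varphi(\XX,\nabla\yy)\,\d\XX+\frac12\int\varrho_iV_i\,\d\xx\Big),\qquad i=1,2 .
\]
The infimum is over all $\yy\in W^{2,r}(\Omega_i;\R^3)$ that are injective on $\Omega_i$ and have $\det\nabla\yy>0$ on $\overline\Omega_i$. It is finite by the proof of Lemma~\ref{lem}. The circular Kepler orbit with angular momentum $\LL$ has the radius
\[
a=\frac{M|\LL|^2}{Gm_1^2m_2^2}.
\]
We say that a body is {\it engulfed} if, in some limit motion, it is not exposed in the sense of Step~2 above.

\begin{theorem}[Outcomes for two bodies]\label{thm-two}
Let $N=2$ and let \eqref{ass} hold. There are positive constants $L_0$, $L_1$, $R_0$, and $C$, depending only on the material data, such that every weak solution has the following properties.

\smallskip\noindent{\rm(i)} It either disperses or is bounded. It is bounded if $E_0<E_1+E_2$.

\smallskip\noindent{\rm(ii)} If it is bounded, no body is engulfed, and $\liminf_{t\to\infty}|\dot\cc_1(t)|>0$, then it locks, whether or not the bodies touch.

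\smallskip\noindent{\rm(iii)} If $E_0<E_1+E_2$ and $|\LL|<L_0$, then it ends in collision.

\smallskip\noindent{\rm(iv)} If $E_0<E_1+E_2$, $|\LL|>L_1$, and $|\cc_2(0)-\cc_1(0)|>3R_0$, then the two bodies never touch each other, the solution locks, and
\[
\limsup_{t\to\infty}\big|\,|\cc_2(t)-\cc_1(t)|-a\,\big|\le C/a .
\]
\end{theorem}

\begin{proof}
The steps quoted below are those in the proof of Theorem~\ref{thm-main}.

\medskip\noindent{\it Proof of (i)}.
In a limit motion of diameter greater than $2R$, the two convex hulls are disjoint. Steps~4 and~5 bound its diameter, and the dichotomy follows as in Step~7. Next, by the Cauchy-Schwarz inequality, $|\LL|^2\le2\mathscr K\int\varrho|\xx|^2\,\d\xx$. So \eqref{energy} gives the classical bound by the amended potential, cf.\ \cite{Sch12}:
\begin{equation}\label{amended}
\frac{|\LL|^2}{2\int\varrho|\xx|^2\,\d\xx}-G\iint\frac{\varrho_1(\xx)\varrho_2(\xx')}{|\xx-\xx'|}\,\d\xx\,\d\xx'\le E_0-E_1-E_2 .
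\end{equation}
By continuity, this holds for all $t$. If the right-hand side is negative, dispersal is impossible.

\medskip\noindent{\it Proof of (ii)}.
In every limit motion both bodies are exposed, so \eqref{strong} and \eqref{uniform} hold for $i=1,2$. Since $m_1\bar\cc_1+m_2\bar\cc_2=\bm0$, we have
\[
\bar\cc_1(\tau)={\rm e}^{\tau\bar\WW_1}\bar\cc_1(0)={\rm e}^{\tau\bar\WW_2}\bar\cc_1(0).
\]
The constant speed $|\dot{\bar\cc}_1|$ is positive by \eqref{strong} and the hypothesis. As in Step~4, this forces $\bar\WW_1=\bar\WW_2$. Step~6 now applies.

\medskip\noindent{\it Proof of (iii)}.
From here on we use Lemma~\ref{lem} with the upper bound $E_1+E_2$ for $E_0$. All constants then depend only on the material data, and we set $R_0=R$.

Suppose that $|\LL|\le1$ and that the solution does not end in collision. By (i) and Step~4, there is a synchronous limit motion whose bodies are strictly separated by a plane $\Pi$. Its diameter $d$ is at most $C$, by \eqref{size}. The component of $\ff_{12}$ normal to $\Pi$ and \eqref{est-thick} give
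\[
|\ff_{12}|\ge\frac{Gm_2}{d^3}\int\bar\varrho_1\dist(\xx,\Pi)\,\d\xx\ge\frac1C .
\]
On the other hand, $|\ff_{12}|\le C|\LL|^2$ by \eqref{force}. This is impossible for small $|\LL|$.

\medskip\noindent{\it Proof of (iv)}.
Let $\delta(t)=|\cc_2(t)-\cc_1(t)|$. As long as $\delta\ge3R$, we have $|\xx|\le4\delta/3$ on $B(t)$, and the bodies are at least $\delta/3$ apart. Then \eqref{amended} gives
\begin{equation}\label{barrier}
\frac{9|\LL|^2}{32M\delta^2}<\frac{3Gm_1m_2}{\delta},\qquad\text{that is,}\qquad\delta>\frac{3|\LL|^2}{32GMm_1m_2}.
\end{equation}
For large $L_1$, the last number exceeds $3R$. By continuity, $\delta$ never reaches $3R$, so the convex hulls stay at least $R$ apart. By (i) and Theorem~\ref{thm-main}, the solution locks.

Consider any limit motion; it is synchronous by Step~4. Put $\bm z=\bar\cc_2-\bar\cc_1$ and $\mu=m_1m_2/M$, and let $\bm z_\perp$ be the component of $\bm z$ orthogonal to $\LL$. We expand $\ff_{12}$ about the two centres of mass, where the first-order terms vanish. Then \eqref{Newton} becomes
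\[
\mu|\bar\om|^2\bm z_\perp=\ff_{12}=Gm_1m_2\frac{\bm z}{|\bm z|^3}+\mathcal O(|\bm z|^{-4}).
\]
By \eqref{barrier}, $|\bm z|\ge a/C$, which is large if $L_1$ is large. The axial component of the last equation gives $|\bm z-\bm z_\perp|\le C/|\bm z|$. Therefore
\[
|\bar\om|^2=\frac{GM}{|\bm z|^3}\big(1+\mathcal O(|\bm z|^{-2})\big),\qquad
\bar\In=\mu|\bm z_\perp|^2+\mathcal O(1)=\mu|\bm z|^2\big(1+\mathcal O(|\bm z|^{-2})\big).
\]
Inserting these into $|\LL|=\bar\In|\bar\om|$ gives $a=|\bm z|+\mathcal O(|\bm z|^{-1})$. So $\big||\bm z|-a\big|\le C/a$ for every limit motion, which is the claim.
\end{proof}

\begin{remark}[{\sl Circularization of eccentric orbits}]\upshape
The hypotheses of (iv) define a nonempty open set of initial data in the centre-of-mass frame. To see this, note first that $E_i$ can be approached by deformations that are injective on $\overline\Omega_i$. It suffices to compose with $\XX\mapsto\XX+\varepsilon\bm w(\XX)$, where $\bm w$ is smooth and points transversally into $\Omega_i$.

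Now place two such bodies, without spin, on a Kepler ellipse of any fixed eccentricity $e<1$ and large semi-major axis $a_0$. The orbital energy is $-Gm_1m_2/(2a_0)+\mathcal O(a_0^{-3})$, and $|\LL|^2=G\mu^2Ma_0(1-e^2)$. So (iv) applies if the energies of the two shapes are close enough to $E_1$ and $E_2$. It gives the classical final radius $a=a_0(1-e^2)$, up to an error of at most $C/a$. Since the conditions are open, small spins about arbitrary axes may be added.
\end{remark}

\end{document}
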